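\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\mk}{\,|\,}

\begin{document}

\title[Slim triangles and word hyperbolicity]{Slim triangles and word hyperbolicity for cancellative monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a geometric condition on directed graphs, whose main requirement is that geodesic triangles be slim when distances are measured without regard to direction but within the interval spanned by the triangle. We prove that a finitely generated cancellative monoid satisfies this condition if and only if it is finitely presented and word hyperbolic in the sense of Duncan and Gilman. This extends Gilman's characterisation of hyperbolic groups to cancellative monoids, and supplies the intermediate notion of hyperbolicity asked for by Gray and Kambites.

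We show that the condition is a quasi-isometry invariant of cancellative monoids, and that it implies a linear Dehn function, a linear time word problem and polynomial time algorithms for all of Green's relations. It holds in cancellative $C(4)$ monoids and in finitely presented undistorted submonoids of hyperbolic groups.
\end{abstract}

\section{Introduction}

Hyperbolic groups owe much of their importance to the variety of ways in which they can be described. A finitely generated group has slim geodesic triangles exactly if it is finitely presented with linear Dehn function \cite{Gromov}, and exactly if it has a context-free multiplication table over a regular set of representatives \cite{Gilman}. For monoids these conditions come apart. The last defines the \textit{word hyperbolic} monoids of Duncan and Gilman \cite{DG}, which have polynomial time word problem \cite{CP} but need not be finitely presented or asynchronously automatic \cite{HKOT}. Duncan and Gilman showed that, in the cancellative case, triangles made of shortest representatives are slim in the undirected Cayley graph \cite[Theorem~4.2]{DG}. As far as we know, no geometric characterisation of word hyperbolicity has been found for cancellative monoids, even finitely presented ones.

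Gray and Kambites \cite{GK} proposed a thin triangle condition which respects the directions of edges. They proved that a left cancellative monoid which is \textit{strongly hyperbolic} in their sense is finitely presented with polynomial Dehn function, and has word problem in $\mathcal{NP}$. Hamann \cite{Hamann} later proved that their condition is a quasi-isometry invariant of directed graphs of bounded degree. The condition is very restrictive, however: it fails for a monoid as simple as $\langle b,c,t \mid tb=ct\rangle$. Gray and Kambites asked whether some intermediate notion covers more cancellative monoids while retaining consequences comparable to those known for groups.

Our purpose is to answer this question. In Section~\ref{sec_def} we define \textit{interval hyperbolicity}. The sides of a triangle may now be joined by paths which ignore directions, provided these stay among the vertices lying between the start and the end of the triangle. Our main result (Theorem~\ref{thm_main}) is that \textit{a finitely generated cancellative monoid is interval hyperbolic if and only if it is finitely presented and word hyperbolic, and this happens if and only if it is word hyperbolic with linear Dehn function}. Thus the geometric and language-theoretic approaches lead to the same class of finitely presented cancellative monoids.

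On the way we show that quasi-geodesics are stable, so that the condition is invariant under quasi-isometry and change of generators (Section~\ref{sec_qg}). The linear bound on the Dehn function comes from Simon's factorisation forest theorem (Section~\ref{sec_dehn}). The equivalence is proved in Section~\ref{sec_tables}. We then solve the word problem in linear time and decide Green's relations in polynomial time (Section~\ref{sec_dec}), and give examples (Section~\ref{sec_ex}).

The consequences of interval hyperbolicity are proved for left cancellative monoids of bounded indegree. The converse uses cancellativity on both sides, and we make no claim about it in greater generality.

\section{Directed Graphs, Intervals and Slim Triangles}\label{sec_def}

Let $\Gamma$ be a directed graph. All paths are directed, and $\ell(p)$ denotes the length of a path $p$. We write $d(x,y)$ for the least length of a path from $x$ to $y$, or $\infty$ if there is none; a path attaining it is a \textit{geodesic}. Two paths are \textit{parallel} if they have the same start and the same end. A \textit{triangle} is a triple $(p,q,r)$ of paths such that the concatenation $pq$ is defined and parallel to $r$.

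We write $x\preceq y$ if $d(x,y)<\infty$, and call two vertices \textit{comparable} if they are related in one order or the other. For $x\preceq y$, the \textit{interval} $[x,y]$ is the subgraph induced on $\{z : x\preceq z\preceq y\}$. A \textit{zigzag} in an interval is a walk in its underlying undirected graph, and $\rho$ is the resulting metric on the interval. We write $N_n(X)$ for the closed $n$-neighbourhood of $X$ with respect to $\rho$. A path with both ends in an interval stays inside it, and $\rho$ can only decrease on passing to a larger interval.

\begin{definition}
Let $r$ be a path from $x$ to $y$, and take neighbourhoods in $[x,y]$.
\begin{itemize}
\item A triangle $(p,q,r)$ is \textit{$\delta$-slim} if each side lies in the $\delta$-neighbourhood of the union of the other two.
\item For a non-decreasing function $f:\mathbb N\to\mathbb N$, the path $r$ is \textit{$f$-taut} if $d(u,v)\le f(n)$ whenever $u\preceq v$ and $u,v\in N_n(z)$ for some vertex $z$ of $r$.
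\end{itemize}
A directed graph is \textit{interval hyperbolic} if there are $\delta$ and $f$ such that all geodesic triangles are $\delta$-slim and all geodesics are $f$-taut.
\end{definition}

The first condition is that of Rips. The second is a substitute for the symmetry of a metric, in the spirit of the triangle quasi-inequality of \cite{GK} and the conditions (B1) and (B2) of \cite{Hamann}.

From now on $M$ is a left cancellative monoid with finite generating set $A$, whose right Cayley graph $\Gamma$ has bounded indegree. Every finitely generated cancellative monoid is of this kind. We call $M$ interval hyperbolic if $\Gamma$ is; Theorem~\ref{thm_qi} will show that the choice of $A$ is immaterial.

Zigzag balls of a given radius have bounded size. Left multiplication by $x$ is an isomorphism from $[1,g]$ to $[x,xg]$ which preserves $d$, so we may identify a word with any path it labels. We write $u=v$ for equality in $M$, $u\equiv v$ for equality of words, and $|g|=d(1,g)$. Left cancellativity and bounded indegree give at once:

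\begin{lemma}\label{lem_finite}
For each $n$, only finitely many $g\in M$ satisfy an equation $xgy=h$ with $|x|,|y|,|h|\le n$.
\end{lemma}

\begin{proposition}
If $M$ embeds in a group, then all paths in $\Gamma$ are $f$-taut for a single function $f$. A group, with a finite generating set closed under inverses, is interval hyperbolic exactly if it is hyperbolic.
\end{proposition}
\begin{proof}
If $u,v\in N_n(z)$ then $u^{-1}v$ is a product of at most $2n$ generators and their inverses. There are finitely many such products, so those lying in $M$ have bounded length. In the case of a group every interval is the whole of $\Gamma$, and $\rho=d$.
\end{proof}

Recall from \cite{GK} that $\Gamma$ is \textit{strongly $\delta$-hyperbolic} if the following holds in every geodesic triangle. Each vertex of each side is either the end of a path of length at most $\delta$ from the other side through its start, or the start of such a path to the other side through its end.

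\begin{proposition}\label{prop_strong}
If $\Gamma$ is strongly $\delta$-hyperbolic then it is interval hyperbolic.
\end{proposition}
\begin{proof}
The short paths in the definition lie in the interval of the triangle, so geodesic triangles are $\delta$-slim. Let $r=[r_0,\dots,r_m]$ be a geodesic. We claim that for $z\in N_n(r_i)$ there are $a\le i\le b$ such that $d(r_a,z)$, $d(z,r_b)$ and $b-a$ are bounded in terms of $n$.

Suppose this holds for $z$, and that the interval contains an edge from $z$ to $z'$. A geodesic $p$ from $r_a$ to $z'$ has bounded length. Let $q$ be a geodesic from $z'$ to $r_m$. Boundedly many vertices can be reached from $p$ in $\delta$ steps. So after boundedly many steps $q$ either ends, or reaches a vertex having a path of length at most $\delta$ to some $r_{b'}$ with $b'\ge a$. Thus $d(z',r_{b'})$ is bounded for some $b'\ge a$, and hence so is $b'-a=d(r_a,r_{b'})$. Replacing $b'$ by $\max(b',i)$ gives the claim for $z'$. An edge from $z'$ to $z$ is treated dually, and the claim follows by induction.

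If $u\preceq v$ both lie in $N_n(r_i)$, we therefore have $r_a\preceq u\preceq v\preceq r_b$ with $d(r_a,u)$, $d(v,r_b)$ and $d(r_a,r_b)$ bounded. Lemma~\ref{lem_finite} now bounds $d(u,v)$.
\end{proof}

\section{Quasi-geodesics and Quasi-isometries}\label{sec_qg}

The usual proof that quasi-geodesics stay close to geodesics builds detours from the short paths joining the sides of triangles. Hamann \cite{Hamann} adapted it to strongly hyperbolic graphs. Our short paths are zigzags, which cannot be used in this way. We argue instead with a contracting projection, as Masur and Minsky \cite{MM} do for metric spaces. We shall later need the argument for paths which are not known to be geodesics, so we work in some generality.

A path is \textit{$f$-proper} if every subpath from a vertex $u$ to a vertex $v$ has length at most $f(d(u,v))$. It is a \textit{$\lambda$-quasi-geodesic}, where $\lambda\ge1$, if this holds with $f(n)=\lambda(n+1)$.

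\begin{definition}
A \textit{slim system} is a set $\cP$ of paths in $\Gamma$ such that:
\begin{itemize}
\item $\cP$ is closed under taking subpaths, and contains a path from $x$ to $y$ whenever $x\preceq y$;
\item for some $\delta$ and $f$, every triangle with sides in $\cP$ is $\delta$-slim, and every path in $\cP$ is $f$-taut and $f$-proper.
\end{itemize}
\end{definition}

Fix a slim system $\cP$ and a path $r=[r_0,\dots,r_m]\in\cP$ from $x$ to $y$. We work in $[x,y]$, and write $r[i,j]$ for the subpath from $r_i$ to $r_j$. Implied constants depend only on $\Gamma$, $\delta$, $f$ and any subscripts shown. By tautness and properness, $\rho(r_i,r_j)\le n$ implies $|i-j|=O_n(1)$.

\begin{lemma}\label{lem_near}
For each $n$ there is $C_n$ with the following property. Suppose $\rho(z,r_k)\le n$, and that $p,q\in\cP$ run from $x$ to $z$ and from $z$ to $y$ respectively. Then $p$ and $q$ are within Hausdorff distance $C_n$ of $r[0,k]$ and $r[k,m]$ respectively. Moreover, $q$ passes within $\delta$ of $r_l$ whenever $k+C_n\le l\le m$.
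\end{lemma}
\begin{proof}
Two vertices which are equal or adjacent are joined in one direction by a path in $\cP$ of length at most $f(1)$. By slimness, any paths in $\cP$ from $x$ to these two vertices are within Hausdorff distance $\delta+f(1)$, and the same holds for paths from them to $y$. Induction along a zigzag from $r_k$ to $z$ gives the first assertion.

Each $r_l$ is within $\delta$ of $p$ or of $q$. In the former case it is within $O_n(1)$ of $r[0,k]$, so $l\le k+O_n(1)$.
\end{proof}

For each $z\in[x,y]$ choose $p_z,q_z\in\cP$ from $x$ to $z$ and from $z$ to $y$. Define the \textit{position} of $z$ to be
\[
c(z)=\min\{k : r_k\in N_\delta(q_z)\}.
\]

\begin{lemma}\label{lem_c}
\begin{itemize}
\item[(i)] If $\rho(z,r_k)\le n$ then $|c(z)-k|=O_n(1)$.
\item[(ii)] If $z$ and $z'$ are adjacent, or are joined by a path in $\cP$ which avoids $N_{2\delta}(r)$, then $|c(z)-c(z')|=O(1)$.
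\item[(iii)] If $z\in N_n(r)$, then every path in $\cP$ from $x$ to $z$ lies in $N_{C_n}(r)$ and has positions at most $c(z)+O_n(1)$. Every path in $\cP$ from $z$ to $y$ lies in $N_{C_n}(r)$ and has positions at least $c(z)-O_n(1)$.
\item[(iv)] If two vertices of a $\lambda$-quasi-geodesic lie in $N_n(r)$ and their positions differ by at most $n$, then the subpath between them has length $O_{n,\lambda}(1)$. For a path in $\cP$ the length is $O_n(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
If $q_z$ passes within $n$ of $r_k$, then Lemma~\ref{lem_near}, applied to a terminal subpath of $q_z$, gives $c(z)\le k+C_n$. This proves the upper bound in (i). The lower bound holds because $q_z\subseteq N_{C_n}(r[k,m])$.

For (ii) it now suffices to show that $q_{z'}$ passes within $O(1)$ of $r_{c(z)}$, and likewise with $z$ and $z'$ exchanged. For adjacent vertices this holds because $q_z$ and $q_{z'}$ are at bounded Hausdorff distance. In the other case, take a vertex of $q_z$ within $\delta$ of $r_{c(z)}$. It is not within $\delta$ of the joining path, so by slimness it is within $\delta$ of $q_{z'}$. The same reasoning applies with $z$ and $z'$ exchanged.

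Part (iii) follows from (i) and Lemma~\ref{lem_near}. In (iv), the two vertices lie in a ball of radius $O_n(1)$ about a vertex of $r$, by (i). Tautness bounds the directed distance between them, and hence the length of the subpath.
\end{proof}

Since $c(x)=0$ and $c(y)=m-O(1)$, part (ii) gives
\begin{equation}\label{eq_linear}
\ell(r)=O(d(x,y)+1).
\end{equation}
This holds for every $r\in\cP$.

\begin{theorem}\label{thm_morse}
Every $\lambda$-quasi-geodesic from $x$ to $y$ is within Hausdorff distance $O_\lambda(1)$ of $r$.
\end{theorem}
\begin{proof}
Let $\pi$ be such a path, with vertices $\pi_0,\pi_1,\dots$. Let $h(z)$ be the least length of a (directed) path from $z$ to $N_{2\delta}(r)$, and let $H$ be a large constant, to be chosen later. Suppose that $a<b$, that $h(\pi_a),h(\pi_b)\le H$, and that $h(\pi_i)>H$ for $a<i<b$. We shall bound $l=b-a$.

By \eqref{eq_linear} there is $\epsilon>0$ such that, for all large $H$, a path in $\cP$ from $\pi_i$ to $\pi_j$ with $i\le j\le i+\epsilon H$ has length at most $H$. If $a<i<b$ such a path avoids $N_{2\delta}(r)$. Cutting $\pi$ into pieces of this size and applying Lemma~\ref{lem_c}(ii), we get
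\[
|c(\pi_a)-c(\pi_b)|=O(1+l/H).
\]

Choose $\sigma\in\cP$ from $\pi_a$ to $\pi_b$. By \eqref{eq_linear} there are also $\sigma_a,\sigma_b\in\cP$, of length $O(H)$, from $\pi_a$ and $\pi_b$ to vertices $s_a,s_b\in N_{2\delta}(r)$. Slimness gives
\[
\sigma\subseteq N_\delta(q_{\pi_a}\cup q_{\pi_b})\subseteq N_{2\delta}(\sigma_a\cup q_{s_a}\cup\sigma_b\cup q_{s_b}).
\]
By Lemma~\ref{lem_near}, $\sigma\subseteq Z\cup N_C(r)$, where $Z=N_{2\delta}(\sigma_a\cup\sigma_b)$ and $C=O(1)$. The set $Z$ has $O(H)$ elements and contains both ends of $\sigma$. Its positions lie in an interval $J$ of integers of length $O(H+l/H)$.

Consider a maximal subpath of $\sigma$ whose positions are all above $J$, or all below $J$. Its two ends lie outside $Z$, hence in $N_C(r)$, and their positions differ by $O(1)$. By Lemma~\ref{lem_c}(iv) it has bounded length. So all positions on $\sigma$ are within $O(1)$ of $J$. By Lemma~\ref{lem_c}(i), it follows that $\sigma$ visits only $O(H+l/H)$ distinct vertices. It visits each at most $f(0)+1$ times, so
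\[
l\le\lambda(\ell(\sigma)+1)\le C'\lambda(H+l/H)
\]
with $C'$ independent of $H$. Taking $H\ge 2C'\lambda$ gives $l\le 2C'\lambda H$.

Since $h(x)=h(y)=0$, we conclude that $\pi$ lies within $O_\lambda(1)$ of $r$. Conversely, the positions along $\pi$ run from $0$ to $m-O(1)$ in bounded steps. So $r$ lies within $O_\lambda(1)$ of $\pi$, by Lemma~\ref{lem_c}(i).
\end{proof}

\begin{corollary}\label{cor_system}
If $\Gamma$ has a slim system, then for each $\lambda$ the $\lambda$-quasi-geodesics form a slim system. In particular, $\Gamma$ is interval hyperbolic if and only if it has a slim system.
\end{corollary}
\begin{proof}
Slimness and tautness survive, with larger constants, when paths are replaced by parallel paths at bounded Hausdorff distance in their own intervals.
\end{proof}

Following \cite{GKqi}, a map $\phi$ between the vertex sets of directed graphs is a \textit{quasi-isometry} if there is $\lambda$ such that
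\[
\lambda^{-1}d(u,v)-\lambda\le d(\phi u,\phi v)\le\lambda d(u,v)+\lambda
\]
for all $u$ and $v$, and every vertex of the target is at distance at most $\lambda$ both to and from some one vertex of the image.

\begin{theorem}\label{thm_qi}
If $\Gamma$ is interval hyperbolic, then so is every directed graph quasi-isometric to it. In particular, interval hyperbolicity of $M$ does not depend on the finite generating set.
\end{theorem}
\begin{proof}
Let $\phi:\Gamma'\to\Gamma$ be a quasi-isometry. There is a quasi-isometry $\psi:\Gamma\to\Gamma'$ such that $\psi\phi z$ is at bounded distance to and from $z$, for every $z$. Both maps preserve $\preceq$, and send the ends of an edge to vertices joined by a path of bounded length. Hence they restrict to maps between $[x,y]$ and $[\phi x,\phi y]$ which are uniformly Lipschitz for $\rho$.

Joining the images of consecutive vertices by geodesics turns the geodesics of $\Gamma'$ into $\lambda'$-quasi-geodesics of $\Gamma$, for a fixed $\lambda'$. By Corollary~\ref{cor_system} these are uniformly taut and form uniformly slim triangles. Applying $\psi$ gives the same properties in $\Gamma'$.
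\end{proof}

For the rest of this section $\Gamma$ is interval hyperbolic and $\cP$ is the set of geodesics.

\begin{lemma}\label{lem_middle}
For each $n$ there is $n'$ with the following property. If $\sigma$ is a geodesic from $u\in N_n(r)$ to $v\in N_n(r)$, then every vertex $z$ of $\sigma$ with $c(u)+n'\le c(z)\le c(v)-n'$ lies in $N_{2\delta}(r)$.
\end{lemma}
\begin{proof}
The triangles $(\sigma,q_v,q_u)$ and $(p_u,q_u,r)$ give $\sigma\subseteq N_{2\delta}(p_u\cup q_v\cup r)$. By Lemma~\ref{lem_c}, positions are at most $c(u)+O_n(1)$ on $N_{2\delta}(p_u)$ and at least $c(v)-O_n(1)$ on $N_{2\delta}(q_v)$.
\end{proof}

A path is a \textit{$k$-local geodesic} if all its subpaths of length at most $k$ are geodesics.

\begin{proposition}\label{prop_local}
There are $k$ and $\mu$ such that every $k$-local geodesic is a $\mu$-quasi-geodesic without repeated vertices.
\end{proposition}
\begin{proof}
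Let $D$ bound the size of a zigzag ball of radius $2\delta$, and put $\mu=2D$. A $k$-local geodesic which is a $\lambda$-quasi-geodesic with $\lambda\le k$ has no repeated vertex, since a closed subpath would have length at most $\lambda$. So it suffices to obtain a contradiction, for large $k$, from a shortest $k$-local geodesic $\pi$ which is not a $\mu$-quasi-geodesic. Let $r$ be a geodesic parallel to $\pi$, of length $m$, so that $\ell(\pi)>2D(m+1)$. All implied constants below are independent of $k$.

Let $w$ be the penultimate vertex of $\pi$. By Lemma~\ref{lem_near} the geodesic $p_w$ lies in $N_{C_1}(r)$, so $d(x,w)=O(m+1)$. The proper subpaths of $\pi$ are $\mu$-quasi-geodesics, so $\pi$ is a $\lambda$-quasi-geodesic with $\lambda=O(1)$. By Theorem~\ref{thm_morse}, $\pi\subseteq N_n(r)$ with $n=O(1)$.

Take $n'$ from Lemma~\ref{lem_middle}, and let $z$ be a vertex of $\pi$ with $n'\le c(z)\le c(y)-n'$. Let $u$ be the last vertex before $z$ with $c(u)\le c(z)-n'$, and let $v$ be the first after $z$ with $c(v)\ge c(z)+n'$. By Lemma~\ref{lem_c}(iv) the subpath from $u$ to $v$ has length $O(1)$. For large $k$ it is a geodesic, and so $z\in N_{2\delta}(r)$.

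By Lemma~\ref{lem_c}(iv) again, the remaining vertices of $\pi$ number at most some $E=O(1)$. For $k\ge\lambda$ we therefore have
\[
\ell(\pi)\le D(m+1)+E<\ell(\pi)/2+E.
\]
Thus $\ell(\pi)<2E$, and for $k\ge 2E$ the path $\pi$ is a geodesic. This is a contradiction.
\end{proof}

\section{Layered Graphs, Presentations and Dehn Functions}\label{sec_dehn}

The \textit{Dehn function} of a finite presentation assigns to $n$ the greatest number of applications of relations needed to pass between two equal words of total length at most $n$. Whether it is linear does not depend on the finite presentation; see \cite{GKqi}. The subdivision argument of \cite{GK} gives polynomial bounds because its cost is multiplied by a constant at each of logarithmically many levels. We use a decomposition with boundedly many levels.

A \textit{layered graph} of width $N$ and length $n$ has layers $V_0,\dots,V_n$, each with at most $N$ vertices, and arcs from each layer to the next, with no multiple arcs. Two parallel paths differ by a \textit{flip} if they differ in exactly one vertex. The graph is \textit{flip-connected} if any two parallel paths are joined by a sequence of flips.

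For $u\in V_i$, $v\in V_k$ and $i<j<k$, define a graph $G_j(u,v)$ as follows. Its vertices are those of $V_j$ which lie on a path from $u$ to $v$. Two of them are adjacent if they lie on two such paths which differ by a flip. A layered graph is flip-connected if and only if every non-empty $G_j(u,v)$ is connected. Necessity is clear. For sufficiency, induction on $k-i$ lets us rearrange a path freely on either side of $V_j$, and so we can move its $j$th vertex along any edge of $G_j(u,v)$.

Simon's theorem \cite{Simon} states the following. Given a morphism from a free semigroup to a finite semigroup $S$, every word has a factorisation tree of height bounded in terms of $S$. Here the leaves of the tree are the letters of the word, in order, and each internal node either has two children or has children which all map to the same idempotent.

\begin{lemma}\label{lem_flips}
In a flip-connected layered graph of width $N$, any two parallel paths of length $l$ are joined by $O_N(l)$ flips.
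\end{lemma}
\begin{proof}
Identify each layer with a subset of $\{1,\dots,N\}$. The arcs between consecutive layers then form a binary relation on this set. Apply Simon's theorem to the sequence of $l$ relations crossed by the paths. We show by induction on height that parallel paths spanning a node are joined by a number of flips linear in their length. For a leaf the paths coincide. Suppose the bound holds with constant $C$ for the children of a node.

First consider parallel paths from $u$ to $v$, of length $l$, spanning two consecutive children which meet at $V_j$. Join their $j$th vertices by fewer than $N$ edges of $G_j(u,v)$. Before crossing each edge, and after the last, rearrange the two halves of the path. This takes at most $N(Cl+1)\le C'l$ flips, where $C'=N(C+1)$.

Now suppose that all the children map to an idempotent relation $e$, which is in particular transitive. Record a path by the sequence $s_0,\dots,s_t$ of its vertices at the ends of the children. The sequences which arise are those with $s_{i-1}\mathrel{e}s_i$ for all $i$; call them \textit{admissible}. By the previous paragraph, changing one interior entry costs at most $C'$ times the length of the two adjacent children. Two paths with the same sequence are joined by $Cl$ flips. So it suffices to pass between any two admissible sequences with the same ends by admissible single changes, altering each entry $O_N(1)$ times.

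Suppose first that $s$ and $s'$ have the same set of entries. This set is totally preordered by the reflexive closure of $e$, in such a way that $s$ and $s'$ are non-decreasing. Let $m_i$ be a larger one of $s_i$ and $s_i'$. By transitivity, each sequence $s_0,\dots,s_{i-1},m_i,\dots,m_t$ is admissible. We can therefore pass from $s$ to $(m_i)$, and similarly from $(m_i)$ to $s'$, altering each entry at most twice in all.

In general, flip-connectedness provides some chain of single changes from $s$ to $s'$. Jump as above to the last member of the chain having the same set of entries as $s$, take one step along the chain, and repeat. There are at most $2^N$ rounds, so each entry is altered at most $3\cdot2^N$ times.
\end{proof}

\begin{definition}
A \textit{chart} of size $K$ is a flip-connected layered graph of width $K$, whose first and last layers are single vertices, together with a labelling of its arcs by words of length at most $K$. We require that parallel paths of length two have labels equal in $M$.

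A chart of length $n$ \textit{carries} a word $u$ if $u\equiv u_1\cdots u_n$, where $\ell(u_j)\le K$ and, for some path through all the layers, each $u_j$ is equal in $M$ to the label of the $j$th arc.
\end{definition}

By Lemma~\ref{lem_flips}, two words carried by this chart are connected by $O_K(n)$ applications of relations of $M$ whose sides have length at most $2K$. In particular, they are equal in $M$.

\begin{lemma}\label{lem_chart}
Let $M$ be interval hyperbolic. For each $\lambda$ there is $K$ such that, for every $g\in M$, some chart of size $K$ and length at most $|g|+1$ carries every $\lambda$-quasi-geodesic word for $g$.
\end{lemma}
\begin{proof}
Let $r$ be a geodesic from $1$ to $g$, of length $m$, and use the notation of Section~\ref{sec_qg}. We shall choose a constant $R$, and then a constant $T$ which is large in terms of $R$. Put $n=\max(1,\lfloor m/T\rfloor)$. The layers are disjoint copies of
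\[
V_0=\{1\},\qquad V_j=N_R(r_{jT})\quad(0<j<n),\qquad V_n=\{g\}.
\]
Draw an arc from $u\in V_j$ to $v\in V_{j+1}$ whenever $u\preceq v$, and label it by a geodesic word from $u$ to $v$. The width is bounded. So are the labels, by tautness, since $u,v\in N_{R+2T}(r_{jT})$. Parallel paths have equal labels by left cancellativity.

For a path $\sigma$ in $\Gamma$ from $V_i$ to $V_k$, and for $i<j<k$, let $\sigma(j)$ be the first vertex of $\sigma$ with position at least $jT$. When $T$ is large, this vertex exists and has position $jT+O(1)$. If $\sigma$ is a geodesic, Lemma~\ref{lem_middle} then gives $\sigma(j)\in N_{R_0}(r_{jT})$, with $R_0$ independent of $R$ and $T$. If $\sigma$ is a $\lambda$-quasi-geodesic from $1$ to $g$, Theorem~\ref{thm_morse} gives $\sigma(j)\in N_{R_1}(r_{jT})$, with $R_1=O_\lambda(1)$. Take $R=\max(R_0+\delta,R_1)$.

In both cases the vertices $\sigma(j)$, with the ends of $\sigma$, form a path in the layered graph. In the second case they cut $\sigma$ into pieces of bounded length, so its label is carried.

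It remains to prove flip-connectedness. Let $u\in V_i$ and $v\in V_k$ with $u\preceq v$, and let $i<j<k$. We have just seen that any two vertices in different layers, with the earlier $\preceq$ the later, are joined by a path in the layered graph. So $G_j(u,v)$ has vertex set $V_j\cap[u,v]$. Moreover, distinct vertices $\zeta\preceq\zeta'$ of it are adjacent. Indeed, take layered paths from $u$ to $\zeta$ and from $\zeta'$ to $v$; either $\zeta$ or $\zeta'$ can then be used in layer $j$.

Fix a geodesic $\gamma$ from $u$ to $v$, and let $\xi\in V_j\cap[u,v]$. Form a geodesic triangle with vertices $u,\xi,v$ and third side $\gamma$. By slimness, a zigzag of length at most $\delta$ in $[u,v]$ joins $\gamma(j)$ to a vertex comparable with $\xi$. This zigzag stays in $V_j$, because $R\ge R_0+\delta$. Thus $\xi$ is connected to $\gamma(j)$ in $G_j(u,v)$.
\end{proof}

\begin{theorem}\label{thm_dehn}
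Let $M$ be a finitely generated, left cancellative, interval hyperbolic monoid of bounded indegree. Then $M$ is finitely presented with linear Dehn function.
\end{theorem}
\begin{proof}
Take $k$ and $\mu$ from Proposition~\ref{prop_local}, and $K$ from Lemma~\ref{lem_chart} with $\lambda=\mu$. Consider the finitely many relations of $M$ whose sides have length at most $\max(k,2K)$. A word $u$ can be turned into a $k$-local geodesic by at most $\ell(u)$ applications of these, each reducing its length. Two $k$-local geodesics for an element $g$ are carried by a common chart, and so are connected by $O(|g|+1)$ further applications.
\end{proof}

Charts also yield automata. We refer to \cite{Berstel} for rational relations and context-free languages.

\begin{corollary}\label{cor_rational}
Let $M$ be interval hyperbolic. For each $\lambda$ there is a rational relation $E_\lambda$ on $A^*$ which relates only words equal in $M$, and which relates any two $\lambda$-quasi-geodesic words equal in $M$.
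\end{corollary}
\begin{proof}
Take $K$ from Lemma~\ref{lem_chart}. A chart of size $K$, together with two carried words and their paths, is encoded by a word over a finite alphabet, with one letter for each pair of consecutive layers. All the requirements on such an encoding are local, except for the connectedness of the graphs $G_j(u,v)$.

A set of vertices is described by $K$ sets of positions in the word. So reachability, and hence this connectedness, can be expressed in monadic second-order logic. By B\"uchi's theorem \cite{Buchi} that such properties define regular languages, the encodings form a regular language. The two carried words are obtained from an encoding by two morphisms, so the set of such pairs is a rational relation.
\end{proof}

\section{Multiplication Tables}\label{sec_tables}

A monoid $M$ is \textit{word hyperbolic} \cite{DG} if, for some finite generating set $A$, there is a regular language $L\subseteq A^*$ mapping onto $M$ such that the table
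\[
\mathcal T(L)=\{u\#v\#w^{\rev} : u,v,w\in L,\ uv=w\}
\]
is context-free. Here $\#$ is a new symbol and $w^{\rev}$ is the reverse of $w$. (Allowing the empty word makes no difference, since a generator for the identity may be added.)

\subsection*{From triangles to tables}

Suppose that $M$ is interval hyperbolic, and take $k$ and $\mu$ from Proposition~\ref{prop_local}. Given a constant $K$, consider the linear grammar with a non-terminal $X_g$ for each $g\in M$ with $|g|\le K$, and with productions
\[
X_1\to\#,\qquad X_{xgy}\to x\,X_g\,y,
\]
where $x,y$ are words of length at most $K$ and $|xgy|\le K$. If $X_g$ derives $u\#v$, then $uv=g$.

\begin{lemma}\label{lem_cut}
There are $K$ and $\lambda$ with the following property. For any $\mu$-quasi-geodesic words $u$ and $v$, there are factorisations $u\equiv u_1u_2$ and $v\equiv v_1v_2$, and a word $s$ of length at most $K$, such that $X_s$ derives $u_2\#v_1$ and $u_1sv_2$ is a $\lambda$-quasi-geodesic.
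\end{lemma}
\begin{proof}
We use Section~\ref{sec_qg} for the slim system of $\mu$-quasi-geodesics, with its constants $\delta$ and $f$. Let $(p,q,r)$ be a triangle in which $p$ and $q$ are labelled by $u$ and $v$, and $r$ is a geodesic. Let $z$ be the first vertex of $p$ in $N_\delta(q)$, and let $z'$ be a vertex of $q$ within $\delta$ of $z$. The vertex preceding $z$, if there is one, lies in $N_\delta(r)$. By tautness, $d(z,z')\le K_0$, where $K_0=f(2\delta+1)$. Cut $u$ at $z$ and $v$ at $z'$, and let $s$ be a geodesic word for $u_2v_1$.

Let $\beta$ be the path labelled $u_1sv_2$. By Lemma~\ref{lem_c}(iii), $\beta$ lies in a bounded neighbourhood of $r$, and the position of a vertex of $\beta$ exceeds that of a later vertex by at most $O(1)$. By Lemma~\ref{lem_c}(iv), each position occurs $O(1)$ times on $\beta$. So a subpath of $\beta$ from $g$ to $g'$ has length
\[
O(|c(g')-c(g)|+1)=O(d(g,g')+1).
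\]
Thus $\beta$ is a $\lambda$-quasi-geodesic for a fixed $\lambda$.

It remains to show, for large $K$, that $X_{uv}$ derives $u\#v$ whenever $u$ and $v$ are $\mu$-quasi-geodesic words with $|uv|\le K_0$. We use induction on $\ell(u)$. If $u$ is empty then $v$ has bounded length, and we use $X_v\to X_1v$. Otherwise write $u\equiv au'$ with $a\in A$. By Lemma~\ref{lem_finite}, $|u'v|$ is bounded. The construction above gives $u'\equiv u_1u_2$ and $v\equiv v_1v_2$ with $|u_2v_1|\le K_0$. The words $u_1$ and $v_2$ have bounded length, being parts of a $\lambda$-quasi-geodesic for $u'v$. We may therefore apply $X_{uv}\to au_1X_{u_2v_1}v_2$, and then the inductive hypothesis.
\end{proof}

\begin{theorem}\label{thm_table}
Every finitely generated, left cancellative, interval hyperbolic monoid of bounded indegree is word hyperbolic.
\end{theorem}
\begin{proof}
Let $L$ be the regular language of $k$-local geodesics. Take $K$ and $\lambda\ge\mu$ from Lemma~\ref{lem_cut}, and put
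\begin{equation}\label{eq_table}
\mathcal T'=\{u_1u_2\#v_1v_2\#w^{\rev} : X_s\Rightarrow^* u_2\#v_1,\ (u_1sv_2,w)\in E_\lambda,\ \ell(s)\le K\}.
\end{equation}
Since $E_\lambda$ is rational, the language $\{\beta\#w^{\rev}:(\beta,w)\in E_\lambda\}$ is context-free. We obtain $\mathcal T'$ from it by replacing a factor $s$ of $\beta$ with a special symbol, and substituting for that symbol the language derived from $X_s$. So $\mathcal T'$ is context-free.

Every $u\#v\#w^{\rev}\in\mathcal T'$ satisfies $uv=w$, and $\mathcal T(L)\subseteq\mathcal T'$ by Lemma~\ref{lem_cut}. Hence $\mathcal T(L)$ is the intersection of $\mathcal T'$ with the regular language $L\#L\#L^{\rev}$.
\end{proof}

\subsection*{From tables to triangles}

For the rest of this section $M$ is cancellative, and $L$ is a regular language, mapping onto $M$, for which $\mathcal T(L)$ is context-free. A grammar for $\mathcal T(L)$ produces short zigzags between the sides of a triangle, but these may leave the interval. The main task is to replace them by zigzags inside it, and this is where a finite presentation is needed. We first set up a way to keep track of the information in the grammar.

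A \textit{transducer} is a finite automaton whose transitions have labels $(a,\varepsilon)$, $(\varepsilon,a)$ or $(\varepsilon,\varepsilon)$, with $a\in A$; longer labels are abbreviations. It is \textit{sound} if every pair it accepts is equal in $M$. We write $\alpha\approx_N\beta$ if a sound transducer with at most $N$ states accepts $(\alpha,\beta)$.

A \textit{marking} of a word $\alpha$ is a factorisation $\alpha\equiv\alpha_1\alpha_2$, written $\alpha_1\mk\alpha_2$. Its \textit{vertex} is the element represented by $\alpha_1$. We write
\[
\alpha_1\mk\alpha_2\approx_N\beta_1\mk\beta_2
\]
if such a transducer accepts $(\alpha,\beta)$ by a run which at some moment has read exactly $(\alpha_1,\beta_1)$. We usually omit $N$. It is then understood that $N$, like every quantity called \textit{bounded}, is bounded independently of the words concerned, in terms of the constants in the hypotheses. In particular, the next lemma is only ever applied a bounded number of times in succession.

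\begin{lemma}\label{lem_calc}
\begin{itemize}
\item[(i)] The relation $\approx$ is reflexive, symmetric and transitive, both on words and on markings. If $\alpha\approx\beta$, then each marking of $\alpha$ is related to some marking of $\beta$.
\item[(ii)] If $\alpha_1\approx\beta_1$ and $\alpha_2\approx\beta_2$, then $\alpha_1\mk\alpha_2\approx\beta_1\mk\beta_2$. Words of bounded length which are equal in $M$ are related. So are markings of one word which are a bounded number of letters apart.
\item[(iii)] If $x\alpha y\approx x\beta y$, with $x$ and $y$ of bounded length, then $\alpha\approx\beta$.
\item[(iv)] If $\alpha_1\mk\alpha_2\approx\beta_1\mk\beta_2$, then $x\alpha_2=x'\beta_2$ and $\alpha_1y=\beta_1y'$ for some words $x,x',y,y'$ of bounded length. If moreover $\alpha_1\preceq\beta_1$, then $d(\alpha_1,\beta_1)$ is bounded.
\end{itemize}
\end{lemma}
\begin{proof}
Transitivity follows from the product construction, which guesses the middle word letter by letter. Two runs through the same marking of the middle word can be interleaved so that they reach their marked moments together. The rest of (i) is clear.

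For (ii), concatenate the two transducers; use a transducer accepting a single pair; or use one which copies its input with a bounded delay. For (iii), simulate the given transducer, supplying $x$ and $y$ on both tapes from finite memory. The result is sound by cancellativity.

For (iv), join the state at the marked moment to an initial and to an accepting state by shortest paths, and use soundness. If $\beta_1=\alpha_1g$ then $y=gy'$, so $|g|$ is bounded by Lemma~\ref{lem_finite}.
\end{proof}

Let $L_0$ consist of those words of $L$ which are shortest among the words of $L$ representing the same element. Let $P$ be the set of their factors, and fix a finite automaton for $L$. A factor of a word of $L_0$ is a shortest word with its value in $M$ leading between two particular states. So there is one function $f$ for which all words of $P$ are $f$-proper.

For each $u\in P$ there are words $x,y$ of bounded length with $xuy\in L$. By Lemma~\ref{lem_finite} we may enlarge $f$ so that these words $xuy$ are also $f$-proper. Below, \textit{proper} means $f$-proper. The next lemma refines the analysis of parse trees in \cite{Gilman} and \cite[Theorem~4.2]{DG}.

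\begin{lemma}\label{lem_parse}
Let $u,v,w\in L$ be proper, with $uv=w$. Then there are factorisations $u\equiv u_1u_2$ and $v\equiv v_1v_2$, and a word $s=u_2v_1$ of bounded length, such that $u_1sv_2\approx w$. In the corresponding triangle, every vertex along $u_2$ has a path of bounded length to $v$, and every vertex along $v_1$ has a path of bounded length from $u$.
\end{lemma}
\begin{proof}
Fix a grammar for $\mathcal T(L)$ in Chomsky normal form, in which every non-terminal is used in some derivation. For each non-terminal choose a word which it derives, its \textit{standard yield}. All yields of a given non-terminal contain the same number of symbols $\#$.

Take a parse tree for $u\#v\#w^{\rev}$. Replacing the yield of any node by its standard yield gives another word of $\mathcal T(L)$. By cancellativity, this has two consequences.
\begin{itemize}
\item A yield without $\#$ corresponds to a factor of $u$, $v$ or $w$ representing an element of bounded length. By properness, that factor itself has bounded length.
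\item If a yield $g\#h$ contains only the first $\#$, and its standard yield is $g'\#h'$, then $gh=g'h'$.
\end{itemize}

The nodes whose yields contain both symbols $\#$ form a path from the root. The last of them has children $X$ and $Y$, containing the first and second $\#$ respectively. Write the yield of $X$ as $u_2\#v_1$, and let $s$ be its standard yield with $\#$ deleted. Then $s=u_2v_1$. As we descend from $X$ to the first $\#$, the yields $g\#h$ shrink by boundedly many letters at each step, and each $|gh|$ is bounded. This proves the last assertion.

We now define a transducer. Its states are the non-terminals with one or two symbols $\#$ in their yields, and its initial state is the start symbol. It accepts at those $Z$ with a production $Z\to\#$. Its transitions are of three kinds.
\begin{itemize}
\item If $Z\to WZ'$, and $W$ derives a bounded word $g$ without $\#$, pass from $Z$ to $Z'$ reading $(g,\varepsilon)$.
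\item If $Z\to Z'W$, with $W$ and $g$ as before, pass from $Z$ to $Z'$ reading $(\varepsilon,g^{\rev})$.
\item If $Z\to X'Y'$, where $X'$ and $Y'$ each yield one $\#$, pass from $Z$ to $Y'$ reading $(s',\varepsilon)$. Here $s'$ is the standard yield of $X'$ with $\#$ deleted.
\end{itemize}
An accepting run on $(\alpha,\beta)$ gives a derivation of a word $\alpha_1\#\alpha_2\#\beta^{\rev}$ with $\alpha\equiv\alpha_1\alpha_2$, so the transducer is sound. The path from the root of our tree to the second $\#$ is an accepting run on $(u_1sv_2,w)$.
\end{proof}

\begin{lemma}\label{lem_short}
If $u,w\in P$ and $xuy=w$, with $x$ and $y$ of bounded length, then $xuy\approx w$.
\end{lemma}
\begin{proof}
First let $u$ and $w$ be proper words of $L$ with $uy=w$. Apply Lemma~\ref{lem_parse} with a word $v\in L_0$ equal to $y$, which has bounded length. By Lemma~\ref{lem_finite} and properness, $u_2$ has bounded length. Hence $uy\approx u_1sv_2\approx w$. The dual argument treats multiplication on the left. Combining the two, through a word of $L_0$ for $xu$, proves the required statement for all proper $u,w\in L$.

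Now let $u\in P$, and let $\bar u\in L_0$ be equal to it. Choose bounded $x',y'$ with $x'uy'\in L$. By the case just proved, $x'\bar uy'\approx x'uy'$. So $\bar u\approx u$ by Lemma~\ref{lem_calc}(iii). Treating $w$ in the same way, we get $xuy\approx x\bar uy\approx\bar w\approx w$.
\end{proof}

\begin{lemma}\label{lem_rung}
Suppose that $M$ is finitely presented. Let $w\equiv w_1w_2\in L_0$ represent $m$, and suppose that $\alpha_1\mk\alpha_2\approx w_1\mk w_2$. Then $\alpha_1$ and $w_1$ are joined by a zigzag of bounded length in $[1,m]$.
\end{lemma}
\begin{proof}
Fix a finite presentation on $A$, whose relations have sides of length at most $K$, where $K\ge1$. For a constant $N$, let $\Omega$ be the set of vertices of all markings which are related to $w_1\mk w_2$ by $\approx_N$. Take $N$ large enough that $\alpha_1,w_1\in\Omega$. We have $\Omega\subseteq[1,m]$.

By Lemma~\ref{lem_calc}(iv) and right cancellativity, $\Omega$ has $O_N(1)$ elements. By Lemma~\ref{lem_calc}(i) and (iv), comparable elements of $\Omega$ are joined by a path of length $O_N(1)$. Make $\Omega$ into a graph by joining comparable elements. It then suffices to show, for some bounded $N$, that $\alpha_1$ and $w_1$ lie in the same component.

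\smallskip\noindent\textbf{Claim.} \textit{For large $N$, each $z\in[1,m]$ satisfies one of the following:
\begin{itemize}
\item[(a)] $z\preceq t$ for some $t\in\Omega$;
\item[(b)] whenever $d(z_0,z)\le K$, there is $t\in\Omega$ with $t\preceq z_0$.
\end{itemize}}

Choose $u,v\in L_0$ with $u=z$ and $uv=m$, and apply Lemma~\ref{lem_parse}. The marking $w_1\mk w_2$ is related to a marking of $u_1sv_2$. Since $s$ has bounded length, we may take the mark to lie in $u_1$ or in $v_2$, ends included. If it lies in $v_2$ then (a) holds. So suppose that it lies in $u_1$.

Let $z=z_0e$ with $\ell(e)\le K$, and let $u_0\in L_0$ represent $z_0$. By Lemma~\ref{lem_short}, $u_0e\approx u$. Hence there is a marking $g\mk h$ of $u_0e$ with
\[
g\mk h\approx u_1\mk u_2.
\]
Moving the mark by at most $K$ letters, we may assume that $g$ is a prefix of $u_0$. By Lemma~\ref{lem_calc}(iv), $xh=x'u_2$ for some bounded $x,x'$. Then $xhv_1=x's$, so by Lemma~\ref{lem_finite} the element $hv_1$ is represented by a word $s'$ of bounded length.

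Take a transducer and a run witnessing $g\mk h\approx u_1\mk u_2$, and let $\theta$ be the state at the marked moment. Form a new transducer, which follows the old one as far as $\theta$, then reads $(s',s)$, then reads identical words on the two tapes and accepts. It is sound. Indeed, if $(g^*,u^*)$ leads from an initial state to $\theta$, then $g^*h=u^*u_2$, and multiplying by $v_1$ gives $g^*s'=u^*s$.

The new transducer accepts $(gs'v_2,\,u_1sv_2)$ by a run which first reads $(g,u_1)$. So every marking of $u_1sv_2$ with its mark in $u_1$ is related to a marking of $gs'v_2$ with its mark in $g$. In particular, one of the latter markings is related to $w_1\mk w_2$. Its vertex $t$ satisfies $t\preceq z_0$. This gives (b), and proves the claim.

\smallskip
Fix such an $N$. Call $z$ \textit{central} if $t\preceq z\preceq t'$ for some $t,t'\in\Omega$. Every chain
\[
1=z_0\preceq z_1\preceq\dots\preceq z_n=m\qquad\text{with } d(z_i,z_{i+1})\le K
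\]
contains a central vertex. To see this, let $z_i$ be the last member satisfying (a); there is one, since $z_0$ does. If $i=n$ then $z_i=m$ is central. Otherwise $z_{i+1}$ satisfies (b), and again $z_i$ is central.

If $z$ is central, then the elements of $\Omega$ comparable with $z$ all lie in one component $\kappa(z)$, because those below $z$ are comparable with those above it. If $z\preceq z'$ are both central then $\kappa(z)=\kappa(z')$, because an element below $z$ is also below $z'$. Every path $\pi$ from $1$ to $m$ has a central vertex, and therefore determines a single component $\kappa(\pi)$.

Suppose that the labels of $\pi$ and $\pi'$ differ by one application of a defining relation. The vertices before and after the altered part form a chain as above, so the two paths share a central vertex. Hence $\kappa(\pi)=\kappa(\pi')$. It follows that $\kappa$ takes the same value on all paths from $1$ to $m$. But $\alpha_1\in\Omega$ is a central vertex of the path labelled $\alpha_1\alpha_2$, and $w_1\in\Omega$ is a central vertex of the path labelled $w$. So they lie in the same component.
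\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{thm_main}
Let $M$ be a finitely generated cancellative monoid. The following are equivalent:
\begin{itemize}
\item[(i)] $M$ is interval hyperbolic;
\item[(ii)] $M$ is word hyperbolic, and finitely presented with linear Dehn function;
\item[(iii)] $M$ is word hyperbolic and finitely presented.
\end{itemize}
\end{theorem}
\begin{proof}
Theorems~\ref{thm_dehn} and~\ref{thm_table} show that (i) implies (ii), which plainly implies (iii). Assume (iii). By Corollary~\ref{cor_system} and Theorem~\ref{thm_qi}, it suffices to show that the paths labelled by words of $P$ form a slim system. They are proper, they are closed under taking subpaths, and they join all pairs $x\preceq y$.

For slimness, first consider a triangle labelled by $u,v,w\in L_0$, and apply Lemma~\ref{lem_parse}. The vertices along $u_2$ are close to $v$, and those along $v_1$ are close to $u$. By Lemma~\ref{lem_rung}, the paths labelled $u_1sv_2$ and $w$ are at bounded Hausdorff distance in the interval. So the triangle is uniformly slim. By Lemmas~\ref{lem_short} and~\ref{lem_rung}, each path labelled in $P$ is at bounded Hausdorff distance, in its own interval, from a parallel path labelled in $L_0$. Hence triangles labelled in $P$ are uniformly slim too.

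For tautness, let $w\equiv w_1w_2\in P$, and let $z\in N_n(w_1)$ in the interval $[1,w]$. Choose $u,v\in P$ with $u=z$ and $uv=w$. We claim that $u\mk v\approx w_1\mk w_2$, with a constant depending on $n$. For $n=0$ this follows from Lemmas~\ref{lem_short} and~\ref{lem_calc}(ii). If $z'=za$ also lies in the interval, with $a\in A$, and $u',v'$ are the words chosen for $z'$, then the same lemmas give
\[
u'\mk v'\approx ua\mk v'\approx u\mk av'\approx u\mk v.
\]
The claim follows by induction along a zigzag. So any two vertices of $N_n(w_1)$ are the vertices of related markings. If they are comparable, Lemma~\ref{lem_calc}(iv) bounds the directed distance between them in terms of $n$.
\end{proof}

Finite presentability is known to be a quasi-isometry invariant of left cancellative monoids \cite{GKqi}. Theorems~\ref{thm_qi} and~\ref{thm_main} add the following.

\begin{corollary}
Among finitely presented cancellative monoids, word hyperbolicity is a quasi-isometry invariant.
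\end{corollary}

\section{Deciding the Word Problem and Green's Relations}\label{sec_dec}

Cain and Pfeiffer \cite{CP} solved the word problem for word hyperbolic semigroups in polynomial time, and showed that Green's relations $\mathcal L$, $\mathcal R$ and $\mathcal H$ are decidable. For strongly hyperbolic cancellative monoids, the word problem and all of Green's relations were placed in $\mathcal{NP}$ in \cite{GK}. In the next theorem the monoid is fixed, and time is measured on a random access machine.

\begin{theorem}
Let $M$ be a finitely generated, left cancellative, interval hyperbolic monoid of bounded indegree. Then the word problem for $M$ is solvable in linear time, and the $\mathcal R$-, $\mathcal L$- and $\mathcal J$-orders are decidable in polynomial time. If $M$ is cancellative, then $\mathcal D$ is also decidable in polynomial time.
\end{theorem}
\begin{proof}
Let $L$ be the language of $k$-local geodesics, as in Theorem~\ref{thm_table}. Its words are the irreducible words of a finite length-reducing rewriting system. The standard two-stack algorithm \cite{BO} therefore replaces the inputs by equal words $u,w\in L$ in linear time.

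Fix a transducer for $E_\mu$ in which every state can reach an accepting state. We search the configurations $(i,j,\theta)$ in which it has reached state $\theta$ after reading prefixes $u[i]$ and $w[j]$ of lengths $i$ and $j$. In such a configuration $u[i]y=w[j]y'$, for words $y,y'$ depending only on $\theta$. Now $M$ has bounded indegree, and the prefixes of $w$ represent distinct elements. So there are boundedly many values of $j$ for each pair $(i,\theta)$. The search thus takes linear time, and decides whether $u=w$.

For Green's relations, let $B\subseteq A$, and use the language $\mathcal T'$ of \eqref{eq_table} to define
\begin{align*}
D_B(w)&=\{p : p\#y\#w^{\rev}\in\mathcal T'\text{ for some }y\in B^*\},\\
U_B(u)&=\{p : x\#u\#p^{\rev}\in\mathcal T'\text{ for some }x\in B^*\}.
\end{align*}
Finite automata for both languages can be built in polynomial time. Indeed, the grammar with non-terminals $X_g$ is linear. So for each $s$, the words $p_2$ with $X_s\Rightarrow^*p_2\#y_1$ for some $y_1\in B^*$ form a fixed regular language, and dually. The words related to $w$ by $E_\lambda$ are accepted by an automaton of size $O(\ell(w)+1)$, and these facts give an automaton for $D_B(w)$. Likewise, $U_B(u)$ is the union of the images under $E_\lambda$ of the languages $B^*su_2$, taken over those $s$ and those factorisations $u\equiv u_1u_2$ for which $X_s\Rightarrow^*x_2\#u_1$ for some $x_2\in B^*$.

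The language $\mathcal T'$ contains $\mathcal T(L)$ and records only true equations. Hence
\begin{itemize}
\item $w\in uM$ if and only if $u\in D_A(w)$;
\item $w\in Mu$ if and only if $w\in U_A(u)$;
\item $w\in MuM$ if and only if $D_A(w)\cap U_A(u)\ne\varnothing$.
\end{itemize}
In a cancellative monoid, $u\mathrel{\mathcal D}w$ exactly if $w=xuy$ for units $x$ and $y$ \cite[Section~6]{GK}. Moreover, the words representing units are exactly those over the set $B$ of generators which are units. So $u\mathrel{\mathcal D}w$ if and only if $D_B(w)\cap U_B(u)\ne\varnothing$.
\end{proof}

\section{Examples}\label{sec_ex}

Theorem~\ref{thm_main} turns known results on word hyperbolicity into examples. We shall use Adian's theorem \cite{Adian} that a monoid $\langle A\mid u=v\rangle$ embeds in a group if $u$ and $v$ are non-empty, begin with different letters and end with different letters.

\begin{example}
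Monoids with finite presentations satisfying the small overlap condition $C(4)$ are word hyperbolic \cite{Kambites}, as are those presented by finite confluent monadic rewriting systems \cite{CM}. The cancellative monoids in both classes are therefore interval hyperbolic.
\end{example}

\begin{example}
The monoid $\langle b,c,t\mid tb=ct\rangle$ is cancellative and satisfies $C(4)$, so it is interval hyperbolic. It is not strongly hyperbolic with respect to any finite generating set.

To see this, note that $[1,tb^n]$ has vertices $c^j$ and $c^jt$, for $0\le j\le n$. These form the two rails of a ladder, like one considered in \cite{Hamann}. A geodesic $r$ from $1$ to $tb^n$ changes rails once, and takes steps of bounded size, so for large $n$ it follows one rail for a long distance. Take a vertex on the other rail, opposite the middle of this stretch. It is at bounded zigzag distance from $r$, but either all paths from it to $r$ or all paths from $r$ to it are long. This contradicts the claim in the proof of Proposition~\ref{prop_strong}.
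\end{example}

\begin{example}
Let $M$ be a finitely generated submonoid of a hyperbolic group $G$. Suppose that $M$ is \textit{undistorted}, meaning that word length in $M$ is at most a constant multiple of word length in $G$. Then geodesic words of $M$ are $\lambda$-quasi-geodesics in $G$, for some $\lambda$.

Let $L$ consist of the words over $A$ all of whose factors of length at most $k$ are $\lambda$-quasi-geodesics in $G$. This language is regular and maps onto $M$, and for large $k$ its words are uniform quasi-geodesics in $G$ \cite{CDP}. Triangles in $G$ with sides in $L$ can therefore be triangulated by diagonals of bounded length. As in \cite{Gilman}, a grammar with a non-terminal $Y_g$ for each $g$ in a large ball of $G$, and productions $Y_{gh}\to Y_gY_h$, then shows that $\mathcal T(L)$ is context-free. If $G$ is virtually free, no hypothesis on distortion is needed: the word problem of $G$ is context-free \cite{MS}, and we may take $L=A^*$.

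So every finitely presented undistorted submonoid of a hyperbolic group, and every finitely presented submonoid of a virtually free group, is interval hyperbolic and has linear Dehn function.
\end{example}

Neither half of condition (ii) in Theorem~\ref{thm_main} suffices alone. Some finitely generated submonoids of free monoids are not finitely presented \cite{Lallement}. They are word hyperbolic by the last example, but cannot be interval hyperbolic.

On the other hand, the cancellative monoid $\langle c,t\mid c^2t=tc\rangle$ has linear Dehn function, because the rule $c^2t\to tc$ reduces length and has no overlaps. The words $c^{2^n}$ and $t^n$ are geodesics, and their product is $t^nc$. Thus there are geodesic triangles with one side of length $2^n$ and the other two of length at most $n+1$. Since zigzag balls have bounded size, these triangles are not uniformly slim.

We do not know whether, for cancellative monoids which do not embed in groups, the tautness of geodesics follows from the slimness of triangles.

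\end{document}
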